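\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\NN}{\mathcal N}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}

\title{\bf\large SELF-SIMILAR COLLAPSE AND A SECOND CRITICAL MASS FOR A SEMILINEAR PARABOLIC-ELLIPTIC CHEMOTAXIS SYSTEM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the parabolic-elliptic Patlak-Keller-Segel system with sensitivity $\rho^{2/N}$ in a ball of $\mathbb R^N$, $N\ge3$. Montaru proved that radial solutions blow up when their mass $m$ exceeds a critical value $M$, and found self-similar solutions for $m$ slightly above $M$. We prove that \emph{every} radial solution with $m>M$ converges to a single self-similar profile. It forms a Dirac mass equal to the mass of that profile, which is strictly larger than $M$. We classify the nonincreasing profiles and find a second critical mass $M_*$: for nonincreasing densities the collapsed masses fill exactly the interval $(M,\min(m,M_*)]$, and nearly uniform densities collapse exactly the mass $\min(m,M_*)$. Finally, compactly supported self-similar solutions exist for every $m>M$ if $N$ is large, whereas for $N=3,4$ their masses have a gap beginning at $M_*$.
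\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Origin of the problem}

Cells which diffuse and are attracted by a chemical of their own production can be modelled by
\[
\rho_t=\Delta\rho-\operatorname{div}(\rho^q\nabla c),\qquad -\Delta c=\rho
\]
in the unit ball $B\subset\mathbb R^N$, with $\partial_\nu\rho-\rho^q\partial_\nu c=0$ and $c=0$ on $\partial B$. Throughout the paper,
\[
N\ge3,\qquad q=2/N .
\]
For this exponent the scaling of the system preserves the mass. Radial densities can be written $\rho(t,\xi)=N^Nu_x(N^2t,|\xi|^N)$, where $u$ solves the problem $(PDE_m)$:
\begin{gather}
u_t=x^{2-q}u_{xx}+u\,u_x^q,\qquad 0<x\le1,\label{pde}\\
u(t,0)=0,\qquad u(t,1)=m,\qquad u_x\ge0.\nonumber
\end{gather}
The total mass of cells is $N^N|B|\,m$, and we measure all masses in the unit $N^N|B|$. Initial data are taken in
\[
Y_m=\{u_0\in C([0,1]):\ u_0\text{ nondecreasing},\ u_0'(0)\text{ exists},\ u_0(0)=0,\ u_0(1)=m\}.
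\]
Concave data correspond to radially nonincreasing densities.

Montaru \cite[Theorems 1.2--1.4]{Mo} found a critical mass $M$ for this problem. Solutions converge to a steady state if $m\le M$, and they all blow up in finite time if $m>M$. Moreover, self-similar blowing-up solutions exist for $m$ in some interval $(M,M^+]$. He asked whether all solutions blow up at the self-similar rate. The form of the singularity, the mass it carries and the size of $M^+$ were also left undetermined. These are the questions studied here.

\subsection{Main results}

Given $T>0$, set
\[
a(t)=\big(q(T-t)\big)^{-1/q}.
\]
For $\alpha>0$, let $W_\alpha$ be the nondecreasing solution on $[0,\infty)$ of
\begin{equation}\label{ode}
y^{2-q}W''+W\,(W')^q=yW',\qquad W(0)=0,\quad W'(0)=\alpha .
\end{equation}
Then $W_\alpha(a(t)x)$ solves \eqref{pde}. We call $M_\alpha=W_\alpha(\infty)\le\infty$ the mass of the profile. We say that the profile is \emph{compact} if $W_\alpha'$ has compact support. Note that $W_1(y)=y$.

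\begin{thm}\label{T1}
Let $m>M$ and $u_0\in Y_m$, and let $T$ be the blow-up time. There is a unique $\alpha>0$ such that
\begin{equation}\label{cvinf}
\big\|u_x(t)-a(t)W_\alpha'(a(t)\,\cdot)\big\|_{L^\infty(0,1)}=o(a(t))\qquad\text{as }t\to T,
\end{equation}
and $M<M_\alpha\le m$. Moreover, $u_x(t)$ converges locally uniformly on $(0,1]$ to a function $f\ge0$ with $\int_0^1f=m-M_\alpha$, and
\begin{equation}\label{cv1}
\big\|u_x(t)-a(t)W_\alpha'(a(t)\,\cdot)-f\big\|_{L^1(0,1)}\longrightarrow0 .
\end{equation}
\end{thm}

Thus $u_x(t)$ tends to $M_\alpha\delta_0+f$. We call $\mu(u_0)=M_\alpha$ the \emph{collapsed mass}. The next two theorems describe it for nonincreasing densities.

\begin{thm}\label{T2}
There is $\alpha_*>1$ such that $W_\alpha$ is concave if and only if $\alpha=1$ or $\alpha\ge\alpha_*$. The profile is compact for $\alpha>\alpha_*$. The profile $W_{\alpha_*}$ is not compact, but it has a finite mass $M_*$. The map $\alpha\mapsto M_\alpha$ is a decreasing homeomorphism from $[\alpha_*,\infty)$ onto $(M,M_*]$. For $N=4$,
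\[
\alpha_*=9,\qquad W_{\alpha_*}(y)=\frac{3y(3+\sqrt y)}{(1+\sqrt y)^3},\qquad M_*=3 .
\]
\end{thm}

\begin{thm}\label{T3}
Let $m>M$.
\begin{itemize}
\item[i)] If $u_0\in Y_m$ is concave, then $\alpha\ge\alpha_*$ in Theorem \ref{T1}.
\item[ii)] There is $c_0=c_0(N,m)>0$ such that
\[
\mu(u_0)=\min(m,M_*)
\]
whenever $u_0\in Y_m\cap C^1([0,1])\cap C^2((0,1])$ and $0\le-u_0''\le c_0\,x^{q-1}u_0'$. This covers the uniform density $u_0(x)=mx$.
\item[iii)] On sets of concave data with $u_0'(0)$ bounded, $T$, $\alpha$ and $\mu$ are continuous for the uniform norm. Moreover,
\[
\{\mu(u_0):\ u_0\in Y_m\text{ concave}\}=\big(M,\min(m,M_*)\big].
\]
\end{itemize}
\end{thm}

A uniform population therefore collapses entirely if $M<m\le M_*$. Above $M_*$, adding cells does not change the Dirac mass. For $N=4$ this mass is $384\pi^2$ in the original units.

The function $W_\alpha(a(t)x)$ can satisfy the boundary condition of $(PDE_m)$ only if the profile is compact. In that case it does so with $m=M_\alpha$ for all small $T$, and the density is supported strictly inside $B$. The masses for which $(PDE_m)$ has self-similar blowing-up solutions thus form the set
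\[
\Sigma=\{M_\alpha:\ W_\alpha\text{ compact}\}.
\]
One might expect that $\Sigma=(M,\infty)$. This depends on the dimension.

\begin{thm}\label{T4}\quad
\begin{itemize}
\item[i)] For every $N\ge3$, $\Sigma$ contains $(M,M_*)$ and all sufficiently large numbers.
\item[ii)] If $N=3$, then $M_*<4.85$ and $\Sigma\cap[M_*,5]=\emptyset$. If $N=4$, then $\Sigma\cap[3,9]=\emptyset$. No radial solution has a collapsed mass in $(M_*,5]$ if $N=3$, or in $(3,9]$ if $N=4$.
\item[iii)] There is $N_0$ such that $\Sigma=(M,\infty)$ for all $N\ge N_0$.
\end{itemize}
\end{thm}

Hence the supremum of the admissible $M^+$ in \cite[Theorem 1.4]{Mo} is $M_*$ for $N=3,4$, and is infinite for large $N$.

\subsection{Comments and related results}
\subsubsection{Ideas of the proofs}

We first show that $u_x(t,0)/a(t)$ has a limit in $[0,\infty]$, by counting intersections with self-similar solutions. This way of proving convergence goes back to Matano \cite{Ma1,Ma2}; see \cite{CP} for radial problems. Since $u_x^q$ is not Lipschitz, we use a version which needs only the weak maximum principle. The same lack of regularity then excludes an infinite limit. Indeed, for $q<1$ a sufficiently small amount of mass is carried to the core at every scale, and this would make the solution blow up too early.

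Equation \eqref{ode} is equivalent to the elliptic equation \eqref{heq} below, for which the existence of a positive decreasing entire solution is due to Giga \cite{Gi}. Theorem \ref{T2} gives its uniqueness and orders all the decreasing solutions. As in the method of Coffman and Kwong \cite{Co,Kw}, we study the derivative with respect to the shooting parameter. The main point is an explicit piecewise smooth supersolution of the linearized equation (Lemma \ref{Lpsi}).

\subsubsection{Open problems}

All our results concern radial solutions. We do not decide whether $\Sigma=(M,\infty)$ for $5\le N<N_0$, and we do not study the stability of the nonconcave profiles.

\subsubsection{Comparison with other sensitivities}

For $N=2$ and $q=1$, blow-up is not self-similar and the collapsed mass is quantized by $8\pi$; see \cite{HV,Su}. Here the collapsed mass is never the critical one. For $N\ge3$ and $q=1$, convergence of radial type I solutions to self-similar ones is proved in \cite{GMS}, and refined for nonincreasing solutions in \cite{CS}. The case $q\ge1$ is treated, for nonincreasing solutions, in \cite{XZM}. These problems are mass-supercritical, and their self-similar singularities carry no mass.

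\subsubsection{Related work on porous medium diffusion}

For the mass-critical system with porous medium diffusion, self-similar solutions with a continuum of masses were constructed by Blanchet and Lauren\c cot \cite{BL} and by Sugiyama and Vel\'azquez \cite{SV}. It is shown in \cite{BL} that the masses of the nonincreasing profiles are bounded, and Lemma \ref{Lpsi} is the counterpart of a monotonicity lemma of that paper. The two systems have the same steady states up to a constant factor, but their profile equations are different.

\section{The set of self-similar profiles}

We write
\[
n=N-2,\qquad k=\frac2n,\qquad p=1+k=\frac1{1-q},\qquad L=N+2,
\]
so that $kn=2$, $kN=2+2k$ and $pn=N$.

We use two facts from \cite[Section 2 and Theorem 5.1]{Mo}. First, the steady states are $U_b(x)=U_1(bx)$, where $U_1$ is concave, $U_1'(0)=1$, and $U_1$ increases to $M$ on an interval $[0,A]$ and is constant afterwards. Second, for large $\alpha$ the profile $W_\alpha$ is concave and compact, and $M_\alpha\to M$ as $\alpha\to\infty$. In the notation of \cite{Mo}, $W_\alpha(y)=V_\epsilon(\alpha y)$ with $\epsilon=\alpha^{-q}$.

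\subsection{General properties}

Set $r=(2ny^q)^{1/2}$ and $h=(N/2)^{n/2}(W')^{1-q}$. As long as $W'>0$, \eqref{ode} is equivalent to
\begin{equation}\label{heq}
h_{rr}+\Big(\frac{N-1}r-\frac r2\Big)h_r-\frac N2h+h^p=0,\qquad h_r(0)=0,
\end{equation}
together with $W=n^{-1}(nN)^{-n/2}r^{N-1}(rh/2-h_r)$. This regular radial problem has a unique solution for given $h(0)$, analytic in $(r^2,\alpha)$ while it is positive. Since $W>0$, we have $h_r<rh/2$. So $h$ does not blow up, and its first zero, if any, is simple. Let $R_\alpha\le\infty$ be the first zero of $W_\alpha'$. Beyond $R_\alpha$ the profile is constant, because \eqref{ode} gives $W''\le0$ where $W>0$ and $W'$ is small. By the simplicity of the zero:
\begin{itemize}
\item the set of $\alpha$ for which $W_\alpha$ is compact is open, and $M_\alpha$ is continuous on it;
\item a compact profile is determined by the pair $(R_\alpha,M_\alpha)$.
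\end{itemize}

On $(0,R_\alpha)$ we introduce
\[
\tau=\frac{\log y}N,\quad Z=ny^q,\quad X=NZ\,(W')^q,\quad \theta=-\frac{nyW''}{W'},\quad \eta=N-\theta,\quad \gamma=\frac\theta Z .
\]
A dot denotes $d/d\tau$. From the definitions and \eqref{ode},
\begin{equation}\label{alg}
(\log W')\dot{}=-p\theta,\qquad nW=(yW')^{1-q}(\theta+Z).
\end{equation}
Hence $\gamma>-1$, $\gamma$ is analytic in $(Z,\alpha)$ up to $Z=0$, $\gamma(0)=\alpha^q-1$, and
\begin{equation}\label{growth}
W'\le\alpha\,e^{pZ/2}.
\end{equation}
Differentiating \eqref{alg} gives
\begin{equation}\label{sys}
\dot\theta=X-\theta(n-\theta)-Z\eta,\qquad \dot X=k(n-\theta)X,\qquad \dot Z=2Z .
\end{equation}
Eliminating $X$, we get
\begin{equation}\label{th2}
\ddot\theta=P\dot\theta+k\theta\big[(n-\theta)^2-\eta Z\big],\qquad P=Z-n+2+(2-k)\theta .
\end{equation}
In particular, the zeros of $\theta$ are simple if $\alpha\ne1$. In terms of $\gamma$, with primes on $\gamma$ denoting $d/dZ$, \eqref{th2} reads
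\begin{equation}\label{gam}
2Z\gamma''+\big[L-Z-(2-k)Z\gamma\big]\gamma'+k\gamma(1+\gamma)\Big(1-\frac{Z\gamma}2\Big)=0 .
\end{equation}

\begin{lem}\label{Lcomp}
$W_\alpha$ is compact if and only if $\theta$ reaches $N$. From such a point on, $\dot\theta>0$, and $\theta$ blows up within a $\tau$-interval of length $1/2$.
\end{lem}

\begin{proof}
If $\theta\ge N$, then \eqref{sys} gives $\dot\theta>\theta(\theta-n)\ge2\theta^2/N$. Conversely, if $R_\alpha<\infty$, then $\theta\to\infty$ at $R_\alpha$ by \eqref{alg}.
\end{proof}

\begin{lem}\label{Lord}
i) If $\alpha>\beta$ and $W_\alpha\ge W_\beta$ on $[0,\infty)$, then $M_\beta=\infty$.\\
ii) $M_\beta>M$ for every $\beta>0$.
\end{lem}

\begin{proof}
Regard $y$ and $E=(yW')^{2-q}$ as functions of $W$. Then
\begin{equation}\label{phase}
\frac{dE}{dW}=(2-q)\Big[(1+y^q)E^{\frac{1-q}{2-q}}-W\Big],
\end{equation}
and $yW'=W+\frac{\alpha^{-q}-1}{1+q}W^{1+q}+o(W^{1+q})$ as $W\to0$.

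In case i), $E_\beta-E_\alpha$ is positive for small $W$, and $y_\beta\ge y_\alpha$ on $(0,M_\beta)$. By \eqref{phase}, $E_\beta-E_\alpha$ increases on $(0,M_\beta)$. So $yW_\beta'$ stays away from zero as $y\to R_\beta$, which forces $M_\beta=\infty$.

The function $U_1$ satisfies the same two formulas with the terms $y^q$ and $\alpha^{-q}$ removed. If $M_\beta\le M$, the argument applies with $U_1$ in place of $W_\alpha$ and gives a contradiction.
\end{proof}

\subsection{Concave profiles: proof of Theorem \ref{T2}}

Let $\CC$ be the set of $\alpha\neq1$ for which $W_\alpha$ is concave. For $\alpha\in\CC$ we have $\alpha>1$ and $\theta>0$.

\begin{lem}\label{Linc}
If $\alpha\in\CC$, then $\dot\theta>0$ on $(0,R_\alpha)$.
\end{lem}

\begin{proof}
We have $\dot\theta\sim2\theta$ as $\tau\to-\infty$. Suppose that $\dot\theta$ has a first zero $\tau_0$. Then $\theta(\tau_0)<N$ by Lemma \ref{Lcomp}.

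\emph{First step: if $n\ge3$, then $Z(\tau_0)>(n-2)^2/(4n)$.} The function $G=\dot\theta-\frac k2\theta\eta$ is positive near $-\infty$, since $kN/2<2$, and it is negative at $\tau_0$. At its first zero, \eqref{th2} gives
\[
0\ge\dot G=\frac k2\,\theta\eta\Big(n-3-k+\frac8\eta-Z\Big).
\]
So $Z>n-3-k+8/N\ge(n-2)^2/(4n)$ there.

\emph{Second step.} By \eqref{sys},
\begin{equation}\label{Feq}
\ddot\theta=(Z+2\theta-n)\dot\theta-F,\qquad F=2Z\eta-k(n-\theta)X .
\end{equation}
Thus $F(\tau_0)\ge0$. At a point $\tau\ge\tau_0$ where $\theta<N$ and $F=0$, we have $\theta<n$ and $\dot\theta=Z\eta\theta/(n-\theta)-\theta(n-\theta)$. Hence
\[
\dot F=2Z\Big[k\theta\eta+\frac{2\dot\theta}{n-\theta}\Big]=4Z\theta\Big[\frac{Z\eta}{(n-\theta)^2}-\frac{\theta-2}n\Big]>0 .
\]
The inequality is clear if $\theta\le2$. Otherwise $n\ge3$, and it follows from the first step, since $\eta>n-\theta$ and $(n-\theta)(\theta-2)\le(n-2)^2/4$.

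So after $\tau_0$, $F$ is positive as long as $\theta<N$, and by \eqref{Feq} $\dot\theta$ is negative as long as $F>0$. Both signs therefore persist, and $R_\alpha=\infty$. Then $\ddot\theta<0$ for $Z\ge n$, so $\theta$ becomes negative. This is a contradiction.
\end{proof}

We next consider $S=k\theta\eta-\dot\theta$. By \eqref{th2},
\begin{equation}\label{Seq}
\dot S=\big[Z-n-2k+(2+k)\theta\big]S+k\theta\big[p\eta(\eta-n)-4\big].
\end{equation}

\begin{lem}\label{LS}
Let $\alpha\in\CC$ and $\theta_0=\min(2,N/2)$.\\
i) If $S\le0$ at a point where $\theta\ge\theta_0$, then $S<0$ after that point.\\
ii) If $W_\alpha$ is not compact, then $\theta\to N$, $M_\alpha<\infty$, and $S>0$ wherever $\theta\ge\theta_0$.
\end{lem}

\begin{proof}
i) The last bracket in \eqref{Seq} is negative for $\theta_0\le\theta\le N$, and $S<0$ for $\theta\ge N$.

ii) Here $\theta$ increases to a limit at most $N$. Since $(X/Z)\dot{}=-k\theta X/Z$, we have $X/Z\to0$. A limit below $N$ would then give $\dot\theta\to-\infty$ in \eqref{sys}. So $\theta\to N>n$, $yW'$ decays exponentially in $\tau$, and $M_\alpha<\infty$. If $S\le0$ somewhere in $\{\theta\ge\theta_0\}$, then i) and \eqref{Seq} give $\dot S\le S<0$ for large $\tau$. This implies $\dot\theta\to\infty$, which is impossible.
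\end{proof}

\begin{lem}\label{Lpsi}
Let $\alpha\in\CC$, and let $\psi=\partial_\alpha\theta$ at fixed $\tau$. Then $\psi>0$ on $(0,R_\alpha)$. If $W_\alpha$ is not compact, then $\dot\psi>0$ at some arbitrarily large values of $\tau$.
\end{lem}

\begin{proof}
By \eqref{th2}, $\LL\psi=0$, where
\[
\LL\chi=-\ddot\chi+P\dot\chi+Q\chi,\qquad Q=(2-k)\dot\theta+k(n-\theta)(n-3\theta)+kZ(2\theta-N).
\]

\emph{First step: three supersolutions.} Direct computation from \eqref{th2} gives
\[
\LL\dot\theta=2ZS,\qquad \LL(\theta\eta)=2\dot\theta^2+(2-k)\theta\eta\dot\theta-k\theta^2(\eta^2-4).
\]
So $\LL\dot\theta\ge0$ where $S\ge0$. Where $S\le0$ and $\eta\ge0$, we use $\dot\theta\ge k\theta\eta$ and $k\le2$ to get
\[
\LL(\theta\eta)\ge k\theta^2(p\eta^2+4)>0 .
\]
Finally, where $S\le0$ and $\theta\ge N/2$,
\[
\LL1=Q\ge k\big[p\theta^2-2(n-1+k)\theta+n^2\big]\ge0 .
\]
Indeed, the bracket is at least $(\theta-n)^2$ if $n\ge2$, and it equals $(3\theta-1)(\theta-1)$ if $n=1$.

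\emph{Second step: gluing.} Let $\tau_1$ be the first point where $\theta\ge N/2$ and $S\le0$. For a compact profile it exists, and $\theta(\tau_1)<N$. For a noncompact one there is no such point, by Lemma \ref{LS}, and we put $\tau_1=\infty$. Define
\[
\chi=\min(\dot\theta,k\theta\eta)\ \text{ for }\tau\le\tau_1,\qquad \chi=\chi(\tau_1)\ \text{ for }\tau>\tau_1 .
\]
Before $\tau_1$ the last bracket in \eqref{Seq} vanishes at most once, so $S$ has at most three zeros. Thus $\chi$ is positive and piecewise smooth. By the first step and Lemma \ref{LS} i), $\LL\chi\ge0$ on each piece.

We claim that $\dot\chi$ only jumps downwards. Before $\tau_1$ this holds because $\chi$ is a minimum. If $S(\tau_1)<0$, then $\theta(\tau_1)=N/2$ and $\dot\chi(\tau_1^-)=0$. If $S(\tau_1)=0$, then
\[
\dot\chi(\tau_1^-)\ge\ddot\theta(\tau_1)=k\theta\big[(1-k)\theta\eta+4\big]>0,
\]
because either $k\le1$, or $k=2$ and $\theta\eta\le9/4$.

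\emph{Last step.} Let $J=\dot\psi\chi-\psi\dot\chi$, and let $\omega>0$ solve $\dot\omega=-P\omega$. On each piece, $(\omega J)\dot{}=\omega\psi\LL\chi$. As $Z\to0$ we have $\psi\sim q\alpha^{q-1}Z$, $S\sim2k\theta>0$, $J=O(Z^3)$ and $\omega=O(Z^{-1/2})$. So $\omega J$ starts from $0$, and it is positive and nondecreasing as long as $\psi>0$. Then $\psi/\chi$ increases, and $\psi$ never vanishes.

In the noncompact case, the lower bound on $\omega J$ gives $J\ge e^{Z/4}$ for large $Z$. There we also have $\chi=\dot\theta\le k\theta\eta$, so $\dot\chi=O(Z)$ by \eqref{th2}. If $\dot\psi\le0$ for all large $\tau$, then $J\le\psi|\dot\chi|=O(Z)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The set $\CC$ contains all large $\alpha$. It is closed in $(1,\infty)$, since taking a negative value is an open condition on $\theta$.

\emph{First step: $\alpha_*=\inf\CC>1$.} As $\alpha\to1$, $\gamma/\gamma(0)$ converges locally uniformly to the regular solution of
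\[
2Z\Gamma''+(L-Z)\Gamma'+k\Gamma=0,\qquad\Gamma(0)=1 .
\]
If $\alpha_*=1$, then $\Gamma\ge0$ on $[0,\infty)$. So $Z^{L/2}e^{-Z/2}\Gamma'$ is negative and nonincreasing. Hence $\Gamma'\to-\infty$, which is absurd.

\emph{Second step: if $\alpha\in\CC$, then $W_\beta$ is concave and compact for $\beta>\alpha$ close to $\alpha$.} If $W_\alpha$ is compact, then $\gamma>0$ up to a point where $\theta>N$. By Lemma \ref{Lcomp}, the conclusion then holds for all $\beta$ near $\alpha$, on both sides.

Otherwise, choose $\tau_2$ at which $Z\ge n$, $\theta_\alpha>\max(n,N/2)$ and $\dot\psi>0$. For $\beta>\alpha$ close to $\alpha$, $\theta_\beta$ is positive up to $\tau_2$, and $D=\theta_\beta-\theta_\alpha$ satisfies $D,\dot D>0$ at $\tau_2$. The last term of \eqref{th2} is increasing in $\theta$ for $\theta>\max(n,N/2)$. So, as long as $D,\dot D>0$,
\[
\ddot D\ge\big[Z-n+2+(2-k)\theta_\beta\big]\dot D+(2-k)\dot\theta_\alpha D>0 .
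\]
Hence $\theta_\beta$ increases after $\tau_2$ and reaches $N$.

\emph{Third step.} It follows that $\CC=[\alpha_*,\infty)$. The profile $W_{\alpha_*}$ is not compact, since $\alpha_*$ is not interior to $\CC$, and $M_*<\infty$ by Lemma \ref{LS}. Set $\theta_\alpha(y)=\infty$ for $y\ge R_\alpha$. For fixed $y$, the map $\alpha\mapsto\theta_\alpha(y)\in(0,\infty]$ is continuous on $\CC$, and it has a positive derivative where it is finite. Thus, for $\alpha_*\le\alpha<\beta$,
\begin{equation}\label{order}
R_\beta\le R_\alpha,\qquad \theta_\alpha<\theta_\beta\ \text{ on }(0,R_\beta).
\end{equation}
With the second step, this shows that $W_\beta$ is compact for all $\beta>\alpha_*$.

\emph{Last step.} By \eqref{order}, $W_\beta'/W_\alpha'$ is decreasing on $(0,R_\beta)$. So $W_\beta-W_\alpha$ first increases and is then nonincreasing. If $M_\beta\ge M_\alpha$, it is nonnegative, contrary to Lemma \ref{Lord}. Hence $M_\beta<M_\alpha$. The map $\alpha\mapsto M_\alpha=\sup_yW_\alpha(y)$ is continuous on $(\alpha_*,\infty)$. Being decreasing and lower semicontinuous, it is also continuous at $\alpha_*$. It tends to $M$ at infinity.

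For $N=4$, the function in the statement has derivative $9(1+\sqrt y)^{-4}$ and solves \eqref{ode}. It is concave and not compact, so it is $W_{\alpha_*}$.
\end{proof}

\section{Local in time results and maximum principles}

\subsection{Wellposedness and regularity}

Let $m>M$ and $u_0\in Y_m$, and write $\NN[u]=\sup_{0<x\le1}u(x)/x$. We recall the following from \cite{Mo2} and \cite[Section 3 and Theorem 1.3]{Mo}. There is a unique maximal solution
\[
u\in C([0,T)\times[0,1])\cap C^1((0,T)\times[0,1])\cap C^{1,2}((0,T)\times(0,1]).
\]
It satisfies $\|u_x(t)\|_\infty=O(t^{-1/2})$ as $t\to0$. We have $T<\infty$, and $\NN[u(t)]\to\infty$ as $t\to T$. The function $w(t,\xi)=u(N^2t,|\xi|^N)/|\xi|^N$ is a classical solution of
\begin{equation}\label{weq}
w_t=\Delta w+N^2w\Big(w+\frac{\xi\cdot\nabla w}N\Big)^q
\end{equation}
in the unit ball of $\mathbb R^{N+2}$, and the expression in parentheses equals $u_x$.

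We also use interior analyticity \cite{Fr,KN}: a classical solution of a semilinear, locally uniformly parabolic equation with analytic coefficients and analytic nonlinearity is smooth, and is analytic in space at each time. This applies to \eqref{pde} and \eqref{weq} wherever $u_x>0$.

\begin{lem}\label{Lest}
For $0<t_0\le t<T$ and $0<x\le1$,
\begin{equation}\label{est}
x\,u_x+x^2|u_{xx}|+x^q|u_t|\le C(N,m,t_0).
\end{equation}
Moreover, a locally bounded family of solutions of \eqref{weq} is relatively compact in $C^{1,2}_{loc}$.
\end{lem}

\begin{proof}
For $x\le1/2$, the function $(s,\zeta)\mapsto u(t+x^qs,x\zeta)$ solves \eqref{pde} on $(-t_0,0]\times(1/2,2)$ and takes values in $[0,m]$. The nonlinearity has the form $b\,(1+u_\zeta)$ with $0\le b\le m$. Linear $L^s$ estimates give an interior H\"older bound for the gradient, and Schauder estimates then apply \cite{LSU}. For $x\ge1/2$ we use these estimates up to the boundary $x=1$, without rescaling. The argument for \eqref{weq} is the same.
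\end{proof}

\subsection{Comparison and sign changes}

Let $\bar u$ be a supersolution of \eqref{pde} with $\bar u_x$ nonnegative and bounded, and let $z=u-\bar u$. At an interior spatial maximum of $z$ we have $u_x=\bar u_x$, and so
\begin{equation}\label{mp}
z_t\le\bar u_x^q\,z .
\end{equation}
The reverse inequality holds at a minimum if $\bar u$ is a subsolution. This gives the comparison principle, including in regions with moving boundaries. We note two consequences.

For $b>0$ and $d\in\mathbb R$, the function
\begin{equation}\label{aff}
\big(1-qb^q(t-t_0)\big)^{-1/q}(d+bx)
\end{equation}
solves \eqref{pde}. Take $d=0$ and $b=\NN[u(t_0)]\ge m$. This solution lies above $u$, so it cannot blow up after $T$. Thus
\begin{equation}\label{low}
\NN[u(t)]\ge a(t)\qquad\text{for all }t<T .
\end{equation}
Similarly, comparison with a self-similar solution shows that
\begin{equation}\label{early}
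M_\beta\le m\ \text{ and }\ u(t_0,x)\ge W_\beta(\lambda x)\text{ on }[0,1]\quad\Longrightarrow\quad T\le t_0+\frac1{q\lambda^q}.
\end{equation}

A \emph{pattern} is a finite alternating sequence of strict signs. For $0\le t_0<t_1<T$, let $\Pi$ be the parabolic boundary of $[t_0,t_1]\times[0,1]$, oriented from $(t_1,0)$ to $(t_1,1)$.

\begin{lem}\label{Lsign}
Let $\bar u$ be a steady state, a self-similar solution or a solution \eqref{aff}, regular on $[t_0,t_1]$, and let $z=u-\bar u$. Every pattern of $z(t_1,\cdot)$ occurs along $\Pi$. If $\bar u(\cdot,0)=0$, the same holds for every pattern formed by
\[
z_x(s_1,0),\dots,z_x(s_i,0),\ z(t_1,x_1),\dots,z(t_1,x_j),
\]
where $t_0<s_1<\dots<s_i\le t_1$ and $0<x_1<\dots<x_j<1$.
\end{lem}

\begin{proof}
Every connected component of $\{z\ne0\}$ in the closed rectangle meets $\Pi$. Otherwise, for large $\Lambda$, the maximum of $e^{-\Lambda t}|z|$ on that component would contradict \eqref{mp} or its reverse. So each point of the pattern can be joined to $\Pi$ by an arc on which $z$ keeps its sign. For a point $(s_l,0)$, the arc begins with a short segment in $\{t=s_l\}$ and ends in $\{x>0\}$. Consecutive arcs are disjoint. By the Jordan curve theorem, their endpoints lie on $\Pi$ in the same order.
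\end{proof}

\subsection{Positivity of the density}

\begin{lem}\label{Lpos}
Let $u\ge0$ be any $C^{1,2}$ solution of \eqref{pde} with $u_x\ge0$ on $(t_0,t_1]\times I$, where $I\subset(0,\infty)$ is an open interval. If $u_x(t_1,x_1)>0$, then $u_x(t_1,x_0)>0$ for all $x_0<x_1$ in $I$.
\end{lem}

\begin{proof}
Increasing $t_0$, we may assume that $u_x(\cdot,x_1)>0$ on $[t_0,t_1]$. Pick $x_2<x_0$ in $I$, and let $\ell$ be affine with $\ell(t_0)=x_1$ and $\ell(t_1)=x_2$. On $[t_0,t_1]\times[x_2,x_1]$ set $\phi=\delta(e^{\Lambda(x-\ell(t))}-1)$. For large $\Lambda$ we have $\phi_t<(x^{2-q}\phi_x)_x$. For small $\delta$ we have $\phi\le u_x$ on the parabolic boundary.

At a negative minimum of $u_x-\phi$ we would have $u_{xx}=\phi_x>0$. Since $u_x\ge0$, this forces $u_x>0$ there. So $u$ is smooth near that point, and at that point
\[
u_{xt}=(x^{2-q}u_{xx})_x+qu\,u_x^{q-1}u_{xx}+u_x^{1+q}\ge(x^{2-q}\phi_x)_x>\phi_t ,
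\]
which is impossible. Hence $u_x(t_1,x_0)\ge\phi(t_1,x_0)>0$.
\end{proof}

\begin{lem}\label{Lhar}
For each $\kappa>0$ there is $c_\kappa>0$ such that
\[
u_x(t+\kappa x^q,0)\ge c_\kappa\,\frac{u(t,x)}x\qquad\text{if }0<x\le\tfrac12\text{ and }t+\kappa x^q<T .
\]
\end{lem}

\begin{proof}
The function $w$ is a nonnegative supersolution of the heat equation in the ball $\{|\xi|^N<2x\}$. At time $t/N^2$ it is at least $u(t,x)/(2x)$ on $\{x\le|\xi|^N\le2x\}$. We conclude by the positivity of the Dirichlet heat kernel and by scaling.
\end{proof}

\section{Convergence to a self-similar profile}

In this section we set
\[
v(t,y)=u\big(t,y/a(t)\big),\qquad \alpha(t)=v_y(t,0)=u_x(t,0)/a(t).
\]

\subsection{The central density}

\begin{lem}\label{Llim}
$\alpha(t)$ has a limit $\alpha\in[0,\infty]$ as $t\to T$.
\end{lem}

\begin{proof}
Otherwise, pick $\beta_1\ne\beta_2$ strictly between the lower and upper limits. Choose $t_0$ close to $T$ such that, for $i=1,2$, we have $\alpha(t_0)\ne\beta_i$, and either $a(t_0)>R_{\beta_i}$ or $W_{\beta_i}(a(t_0))\ne m$. Let $R$ be the first point where $v(t_0,\cdot)=m$. One of the two values, which we call $\beta$, satisfies $(R_\beta,M_\beta)\ne(R,m)$.

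We claim that $v(t_0,\cdot)-W_\beta$ changes sign finitely often. It is monotone for $y\ge R_\beta$. So sign changes could only accumulate at a point $y_0\le R_\beta$, and only from the left if $y_0=R_\beta$. By the choice of $t_0$, $0<y_0<a(t_0)$. At $y_0$ the two functions have the same value and the same derivative.

If $y_0=R_\beta$, Lemma \ref{Lpos} gives $v(t_0,y_0)=m$. Since $v(t_0,\cdot)=W_\beta<m$ at points just to the left, we get $(R_\beta,M_\beta)=(R,m)$, which was excluded. If $y_0<R_\beta$, both functions are analytic near $y_0$, so they coincide there. As $W_\beta'>0$ on $[0,y_0]$, the identity propagates in the same way down to $0$. This contradicts $\alpha(t_0)\ne\beta$, and the claim is proved.

Now let $z=u-W_\beta(a(t)x)$. Since $z(t,1)$ is monotone, the length of the patterns on $\Pi$ is bounded independently of $t_1$. By Lemma \ref{Lsign}, $z_x(t,0)=a(t)(\alpha(t)-\beta)$ changes sign finitely often on $(t_0,T)$. This contradicts the choice of $\beta$.
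\end{proof}

\begin{lem}\label{Lfin}
The limit $\alpha$ is finite.
\end{lem}

\begin{proof}
Assume that $\alpha(t)\to\infty$.

\emph{First step: the core contains the mass $M$.} Let $b>A\,\NN[u_0]/M$. By concavity, $U_b(x)\ge M\min(bx/A,1)$. So $u_0-U_b$ is negative on $(0,A/b]$ and nondecreasing afterwards, while $u-U_b>0$ at $x=1$. The pattern $(+,-)$ is therefore absent from $\Pi$, with $t_0=0$. By Lemma \ref{Lsign}, $u(t)\ge U_b$ whenever $u_x(t,0)>b$. Letting $b$ increase to $u_x(t,0)$, we find $t_1<T$ such that
\begin{equation}\label{core}
v(t,y)\ge M\min\big(\alpha(t)y/A,\,1\big)\qquad\text{for }t_1\le t<T .
\end{equation}
We may also assume that $a(t)\ge1$ and $\alpha(t)\ge A$ for $t\ge t_1$.

\emph{Second step: a fixed additional mass reaches the core.} Let $\varphi$ be the $C^2$ function which rises from $0$ to $1$ on $[1,2]$, with $\varphi'(\zeta)$ proportional to $((\zeta-1)(2-\zeta))_+^p$. Since $p-1=pq$, we have $\varphi'+|\varphi''|\le C(\varphi')^q$.

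Given $\varepsilon\in(0,1)$, define $\ell(t)$ on $[t_1,T)$ as follows. First $\ell^q=(T-t)/(T-t_1)$, up to a time after which $\alpha(t)\ge A/\varepsilon$. Then $\ell^q$ decreases twice as fast, until it meets $q\varepsilon^q(T-t)$. From then on, $\ell=\varepsilon/a(t)$. Thus
\[
\ell(t_1)=1,\qquad |(\ell^q)'|\le\frac2{T-t_1},\qquad u(t,\ell(t))\ge M,
\]
the last inequality coming from \eqref{core}. The function $\underline u=M+\delta\varphi(x/\ell(t))$ satisfies
\[
\ell^q\big(\underline u_t-x^{2-q}\underline u_{xx}-\underline u\,\underline u_x^q\big)\le(C\delta-M\delta^q)(\varphi')^q ,
\]
where $C$ does not depend on $\varepsilon$. Fix $\delta\in(0,m-M)$ with $C\delta\le M\delta^q$. Comparison in the region $\ell(t)\le x\le1$, on each of the three time intervals, gives $u\ge\underline u$. So, with $\delta$ independent of $\varepsilon$,
\begin{equation}\label{extra}
v(t,y)\ge M+\delta\qquad\text{for }y\ge2\varepsilon\text{ and }t\text{ close to }T .
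\end{equation}

\emph{Last step.} Choose $\beta>\alpha_*$ with $M_\beta\le M+\delta$, and then $\varepsilon\le M/(4\beta)$. We have $W_\beta(2y)\le\min(2\beta y,M+\delta)$. By \eqref{core} and \eqref{extra}, $v(t,y)\ge W_\beta(2y)$ on $[0,a(t)]$ for $t$ close to $T$. Now \eqref{early} gives $T-t\le2^{-q}(T-t)$, which is absurd.
\end{proof}

\begin{lem}\label{LN}
We have $\alpha>0$, and $\NN[u(t)]\le Ca(t)$ for $t$ close to $T$.
\end{lem}

\begin{proof}
Choose $x$ with $u(t,x)/x\ge\NN[u(t)]/2$. By \eqref{low}, $x\le2m/a(t)$. With $\kappa=(2m)^{-q}/(2q)$, the time $t'=t+\kappa x^q$ is at most $(t+T)/2$. So $a(t')\le2^{1/q}a(t)$. Lemma \ref{Lhar} and \eqref{low} give
\[
\alpha(t')\ge c\,\NN[u(t)]/a(t)\ge c>0 .
\]
Both claims follow, since $\alpha(t')\to\alpha<\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\emph{First step: the profile.} The functions $u(T+\lambda^qt,\lambda x)$, $t<0$, solve \eqref{pde}. By Lemma \ref{LN}, the associated solutions of \eqref{weq} are locally bounded as $\lambda\to0$. By Lemma \ref{Lest}, every sequence $\lambda\to0$ has a subsequence along which they converge in $C^{1,2}_{loc}$. The limit gives a solution $\hat u$ of \eqref{pde} on $(-\infty,0)\times[0,\infty)$ with
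\[
0\le\hat u\le m,\qquad \hat u_x\ge0,\qquad \hat u_x(t,0)=\alpha\,\hat a(t),\qquad\text{where }\hat a(t)=(-qt)^{-1/q}.
\]

We show that $\hat u(t,x)=W_\alpha(\hat a(t)x)$. Since $\alpha>0$, both associated solutions of \eqref{weq} are smooth near $\xi=0$ and have convergent expansions $\sum_jw_j(t)|\xi|^{2j}$. Equation \eqref{weq} expresses $(2j+2)(2j+2+N)w_{j+1}$ in terms of $w_j'$ and $w_0,\dots,w_j$. The coefficient $w_0$ is the same for both, so they agree near the origin at each time. By analyticity, the identity extends as long as $W_\alpha'>0$. If $R_\alpha<\infty$, then $\hat u_x$ vanishes at $x=R_\alpha/\hat a(t)$, and it vanishes beyond this point by Lemma \ref{Lpos}.

The limit is thus independent of the subsequence. Taking $t=-1/q$, we obtain
\begin{equation}\label{loc}
v(t,\cdot)\to W_\alpha\quad\text{in }C^1_{loc}([0,\infty))\quad\text{as }t\to T .
\end{equation}
Hence $M_\alpha\le m$, and $M_\alpha>M$ by Lemma \ref{Lord}. By \eqref{est}, both $v_y$ and its limit $W_\alpha'$ are at most $C/y$. This gives \eqref{cvinf}, which determines $\alpha$.

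\emph{Second step: the collapsed mass.} By \eqref{est}, $u(t)$ converges in $C^1_{loc}((0,1])$ to a function $u(T)$, and
\[
\big|u(T,y/a(t))-v(t,y)\big|\le Cy^{-q}.
\]
Letting $t\to T$ and then $y\to\infty$, we get $u(T,0^+)=M_\alpha$. So $f=u_x(T)$ has integral $m-M_\alpha$.

Fix $y>0$ and $x_1\in(0,1)$. The contributions of $(0,y/a(t))$ and $(x_1,1)$ to the norm in \eqref{cv1} tend to zero. On the remaining interval we bound the three nonnegative terms separately. The upper limit of the norm is then at most
\[
\big[u(T,x_1)-W_\alpha(y)\big]+\big[M_\alpha-W_\alpha(y)\big]+\big[u(T,x_1)-M_\alpha\big].
\]
This tends to zero as $y\to\infty$ and $x_1\to0$.\hfill$\square$

\section{Nonincreasing densities: proof of Theorem \ref{T3}}

\emph{Proof of i).} It suffices to show that $u(t_1)$ is concave for every $t_1\in(0,T)$, since $W_\alpha$ is then concave and bounded. Suppose that it is not. Then there is a solution $\bar u$ of the form \eqref{aff}, regular on $[0,t_1]$ and positive at $x=1$, such that $z=u-\bar u$ has the pattern $(+,-,+)$ at time $t_1$. Now $z(0,\cdot)$ is concave, the sign of $z(\cdot,0)$ is constant, and $z(\cdot,1)$ is decreasing. So $\{z>0\}\cap\Pi$ is connected, contrary to Lemma \ref{Lsign}.\hfill$\square$

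\begin{lem}\label{Lcrit}
Let $u_0$ be concave, and let $\beta>\alpha_*$ with $M_\beta<m$. Suppose that, for some $t_0\in[0,T)$, the function $v(t_0,\cdot)-W_\beta$ does not have the pattern $(+,-)$. Then $\mu(u_0)\ge M_\beta$.
\end{lem}

\begin{proof}
Since $u-W_\beta(a(t)x)>0$ at $x=1$, Lemma \ref{Lsign} excludes this pattern at all later times. If $M_\alpha<M_\beta$, then $\alpha>\beta$ by i) and Theorem \ref{T2}. So $W_\alpha-W_\beta$ has the pattern $(+,-)$, which contradicts \eqref{loc}.
\end{proof}

\noindent\emph{Proof of ii).} By concavity, $u_0(x)\ge mx$. By comparison, $T$ is at most the blow-up time of the uniform density, so $a(0)\ge a_0=a_0(N,m)>0$. Choose $c_0>0$ such that $\theta_{\alpha_*}(a_0x)\ge nc_0x^q$ on $(0,1]$, where $\theta$ is viewed as a function of $y$.

Let $\beta>\alpha_*$ with $M_\beta<m$. The hypothesis implies $u_0'>0$. By \eqref{order} and Lemma \ref{Linc}, for $a(0)x<R_\beta$,
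\[
-\frac d{dx}\log W_\beta'(a(0)x)=\frac{\theta_\beta(a(0)x)}{nx}\ge c_0x^{q-1}\ge-\frac d{dx}\log u_0'(x).
\]
So $W_\beta'(a(0)x)/u_0'(x)$ is nonincreasing. Hence $u_0(x)-W_\beta(a(0)x)$ starts from $0$, is first nonincreasing, and is then nondecreasing. Lemma \ref{Lcrit} gives $\mu(u_0)\ge M_\beta$. The supremum of these $M_\beta$ is $\min(m,M_*)$, and the reverse inequality follows from i).\hfill$\square$

\medskip
\noindent\emph{Proof of iii).} Let $u_0^j\to u_0$ uniformly, with all data concave in $Y_m$ and $(u_0^j)'(0)$ bounded. We use the index $j$ for the corresponding quantities.

\emph{First step: convergence before $T$.} The argument giving \eqref{mp} shows that
\[
\|u^j(t)-u(t)\|_\infty\le\|u_0^j-u_0\|_\infty\exp\int_0^t\|u_x(s)\|_\infty^q\,ds\qquad\text{for }t<\min(T,T_j).
\]
Fix $t_1\in(0,T)$. If $T_j\le t_1$ along a subsequence, this gives $\mu_j=u^j(T_j,0^+)\to0$, whereas $\mu_j>M$. So $T_j>t_1$ for large $j$. Also, $u^j\le M$ on $[0,t_1]\times[0,x_1]$ for some $x_1>0$ and all large $j$. Comparison with a fixed $U_b$ on this rectangle bounds $\NN[u^j(t)]$ on $[0,t_1]$. By Lemma \ref{Lest}, $u^j(t_1)\to u(t_1)$ in $C^1([0,1])$.

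\emph{Second step: $T_j\to T$.} Fix $\beta>\alpha$, and $y_1$ with $W_\alpha(y_1)>M_\beta$. For $t_1$ close to $T$ and $j$ large, $u^j(t_1,y_1/a(t_1))>M_\beta$. By concavity,
\[
u^j(t_1,x)\ge W_\beta(\lambda a(t_1)x),\qquad\lambda=M_\beta/(\beta y_1).
\]
So $T_j\le t_1+\lambda^{-q}(T-t_1)$ by \eqref{early}. Letting $t_1\to T$ gives $T_j\to T$.

\emph{Third step: $\mu_j\to\mu$.} By \eqref{est}, $\mu_j\le u^j(t_1,x)+C(T_j-t_1)x^{-q}$ for $t_1\in[T/2,T)$ and large $j$. Letting $j\to\infty$, $t_1\to T$ and $x\to0$ in this order gives $\limsup\mu_j\le\mu$.

For the converse, let $\beta>\alpha$. By \eqref{order} and Theorem \ref{T2}, $W_\alpha-W_\beta$ has a negative slope at $0$, exactly one zero in $(0,\infty)$, which is simple, and a positive limit. By \eqref{loc} and the monotonicity of $v$, for $t_1$ close to $T$ the function $v(t_1)-W_\beta$ also has a negative slope at $0$ and exactly one further zero, which is simple and interior. By the first two steps, the same is true of $v^j(t_1)-W_\beta$ for large $j$. Lemma \ref{Lcrit} gives $\mu_j\ge M_\beta$. Letting $\beta\to\alpha$, we get $\mu_j\to\mu$, and then $\alpha_j\to\alpha$ by Theorem \ref{T2}.

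\emph{Last step: the range.} Take $\beta$ large, $\lambda>\max(R_\beta,m)$, and
\[
u_0(x)=W_\beta(\lambda x)+(m-M_\beta)x .
\]
Then $T\le1/(q\lambda^q)$ by \eqref{early}. Since $u_0\le M_\beta+mx$, comparison with \eqref{aff} gives
\[
\mu(u_0)\le M_\beta\big(1-(m/\lambda)^q\big)^{-1/q}.
\]
This can be made arbitrarily close to $M$. We conclude by ii) and by continuity along the segment from $u_0$ to $mx$.\hfill$\square$

\section{Masses of the self-similar solutions}

\subsection{Nonconcave profiles}

Set $g=-\gamma<1$, so that \eqref{gam} becomes
\begin{equation}\label{geq}
2Zg''+\big[L-Z+(2-k)Zg\big]g'+kg(1-g)\Big(1+\frac{Zg}2\Big)=0 .
\end{equation}
A \emph{peak} is a point $Z_1>0$ where $\gamma$ passes from negative to positive values. It is a local maximum of the density $W'$. A nonconcave profile of finite mass has a peak, since otherwise $W'$ would increase from some point on. At a peak, $\theta=0<\dot\theta$. So \eqref{sys} and \eqref{alg} give
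\begin{equation}\label{peak}
W'(y_1)>1,\qquad W(y_1)>y_1,\qquad\text{where }y_1=(Z_1/n)^{N/2}.
\end{equation}
We also note that, by \eqref{gam},
\begin{equation}\label{after}
2Z\gamma''\ge(Z-L)\gamma'-k\gamma\qquad\text{if }Z\ge2\text{ and }\gamma,\gamma'\ge0 .
\end{equation}

\begin{lem}\label{Lpeak}
Let $Z_\sharp=5/2$ if $N=3$, and $Z_\sharp=L$ if $N=4$ or $N\ge6$. Then $g/(Z_\sharp-Z)$ has no positive local maximum in $[0,Z_\sharp)$. In particular, every peak satisfies $Z_1\ge Z_\sharp$.
\end{lem}

\begin{proof}
At such a maximum, $Zg''\le0$ and $g'\le-g/(Z_\sharp-Z)$. So \eqref{geq} gives
\begin{equation}\label{touch}
k(1-g)\Big(1+\frac{Zg}2\Big)\ge\frac{L-Z+(2-k)Zg}{Z_\sharp-Z}.
\end{equation}
The left side is less than $k(1+Z/8)$. If $N\ge6$, it is thus less than $1$, while the right side is at least $1$. If $N=3$, it is less than $2+Z/4$, while the right side is at least $2+2Z/5$. If $N=4$, \eqref{touch} implies $Z/2-1\ge Z/(6-Z)$, that is $Z^2-6Z+12\le0$, which is false.
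\end{proof}

\begin{lem}\label{Lring}
Let $\alpha<1$. Then $W_\alpha$ has a peak, and $\gamma'>0$ up to the first peak $Z_1$. The profile is compact if $\alpha$ is small enough, and also if $N\ge6$. In the latter case, $\gamma'>0$ and $2Z\gamma''\ge(Z-L)\gamma'/2$ after $Z_1$.
\end{lem}

\begin{proof}
We have $g(0)\in(0,1)$. By \eqref{geq}, $g'(0)<0$, and $g'$ stays negative while $g>0$. Suppose that $g$ never vanishes, so that $R_\alpha=\infty$. If $g(\infty)>0$, then $X$ grows exponentially in $Z$ by \eqref{alg}, and \eqref{sys} gives $\dot\theta\to+\infty$. If $g(\infty)=0$, then \eqref{geq} gives $g''<0$ for large $Z$. Both contradict $g>0$, so there is a first peak $Z_1$.

By \eqref{growth} and \eqref{peak}, $Z_1\to\infty$ as $\alpha\to0$. If $Z_1>2L+16$, then $\gamma'>\gamma/4$ after $Z_1$. Indeed, at a first point of equality, \eqref{after} would give
\[
2Z(\gamma'-\gamma/4)'\ge\gamma\,(Z-2L-16)/8>0 .
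\]
So $\theta=Z\gamma$ reaches $N$, and the profile is compact.

If $N\ge6$, then $k\le1/2$ and $Z_1\ge L$. Let $H=(Z-L)\gamma'-\gamma$, so that $H(Z_1)\ge0$. After $Z_1$, as long as $\gamma'>0$, \eqref{after} gives $H'=(Z-L)\gamma''\ge(Z-L)H/(2Z)$. Hence $H\ge0$ and $2Z\gamma''\ge(Z-L)\gamma'/2$. So $\gamma'$ is nondecreasing, and $\theta$ reaches $N$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

\emph{Proof of i).} The inclusion $(M,M_*)\subset\Sigma$ is part of Theorem \ref{T2}. For small $\alpha$ the profile is compact, so $M_\alpha$ is continuous. By \eqref{peak}, $M_\alpha>(Z_1/n)^{N/2}\to\infty$ as $\alpha\to0$.\hfill$\square$

\medskip
\noindent\emph{Proof of ii).} By Theorems \ref{T1} and \ref{T2}, it suffices to show that nonconcave profiles have mass greater than $9$ if $N=4$ and greater than $5$ if $N=3$, and that $M_*<4.85$ if $N=3$.

Consider a nonconcave profile of finite mass. If $N=4$, Lemma \ref{Lpeak} and \eqref{peak} give $M_\alpha>y_1\ge9$. If $N=3$, they give $W^2>125/8$ and $E>25/4$ at the peak. By \eqref{phase}, $E+\frac23W^2$ is increasing. Also $\liminf E=0$ as $y\to R_\alpha$, since the mass is finite. Hence
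\[
M_\alpha^2>\frac{125}8+\frac32\cdot\frac{25}4=25 .
\]

Now let $N=3$ and $\alpha=\alpha_*$. Recall that $r^2=2Z$.

\emph{First step: a lower bound for $\theta$.} For $\gamma_b=2/(b+Z)$, the left side of \eqref{gam} equals
\[
\frac{2\big[Z^2+(3b-1)Z+b(2b-1)\big]}{(b+Z)^3},
\]
which is positive if $b>1/2$. So $\gamma_b$ cannot touch $\gamma$ from below, even at $Z=0$. Since $\gamma>0$ and $Z\gamma\to3$, we have $\gamma_b<\gamma$ for large $b$, and no contact can occur at infinity as $b$ decreases. Letting $b$ decrease to $1/2$ gives $\theta\ge2r^2/(1+r^2)$. By \eqref{alg}, $(1+r^2)^3W'$ is nonincreasing.

Let $y_0$ correspond to $r=1$, so that $y=y_0r^3$. Since
\[
\int_0^1\frac{8r^2\,dr}{(1+r^2)^3}=\int_1^\infty\frac{8r^2\,dr}{(1+r^2)^3}=\frac\pi4,
\]
we obtain
\begin{equation}\label{half}
M_*-W(y_0)\le\frac{3\pi}4\,y_0W'(y_0)\le W(y_0).
\end{equation}

\emph{Second step: an upper bound for $\Theta=\theta+Z$ at $y_0$.} By \eqref{sys}, $\dot\Theta>\Theta(\Theta-Z-1)$. This means that
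\[
\frac d{dr}\,\frac{e^{-r^2/4}}{r\Theta}<-\frac{e^{-r^2/4}}{r^2}.
\]
We integrate over $(1,3)$ and use $e^{-s}\ge(1-s/2)^2$ for $0\le s\le2$:
\[
\frac1{\Theta(y_0)}\ge\int_1^3\Big(\frac{9-r^2}{8r}\Big)^2dr=\frac5{12}.
\]
By \eqref{alg}, $W^3=yW'\Theta^3$. Together with \eqref{half}, this gives
\[
M_*^2\le4W(y_0)^2\le\frac{16}{3\pi}\Big(\frac{12}5\Big)^3<23.5<4.85^2 .
\]
\hfill$\square$

\medskip
\noindent\emph{Proof of iii).} Let $n\ge90$ and $\alpha_1=(3/4)^{N/2}$. By Lemma \ref{Lring}, all profiles with $\alpha\le\alpha_1$ are compact. As in i), it follows that $[M_{\alpha_1},\infty)\subset\Sigma$. By Lemma \ref{Lord}, $\Sigma\subset(M,\infty)$. So it suffices to show that $M_{\alpha_1}<M_*$ for large $N$. Below, $C_1$ and $C_2$ do not depend on $N$.

\emph{First step: $M_{\alpha_1}\le C_2^N$.} Here $g(0)=1/4$. By Lemma \ref{Lpeak}, $g/(L-Z)$ is nondecreasing on $[0,L)$, so $g\ge1/8$ on $[0,L/2]$. By \eqref{geq} before the peak and by Lemma \ref{Lring} after it,
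\[
2Z\gamma''\ge(Z/2-L)\gamma'+\tfrac34k\,g_+ .
\]
Integrating with the factor $Z^{L/2}e^{-Z/4}$, we get for $Z\ge L/2$
\[
\gamma'\ge\frac{3k}{32L}\,e^{-L/8}\Big(\frac L{2Z}\Big)^{L/2}e^{Z/4}.
\]
The right side is at least $1$ for $Z\ge C_1L$, with a suitable $C_1\ge1$. So $\theta$ reaches $N$ before $Z=C_1L+2$. By Lemma \ref{Lcomp}, $Z\le\bar Z:=e(C_1L+2)$ on $(0,R_{\alpha_1})$. By \eqref{growth},
\[
M_{\alpha_1}\le(\bar Z/n)^{N/2}e^{p\bar Z/2}\le C_2^N .
\]

\emph{Second step: $M_*^{1/N}\to\infty$.} Let $\alpha=\alpha_*$. Where $\theta\ge2$, Lemmas \ref{Linc} and \ref{LS} give
\[
\sigma:=\frac S{k\theta\eta}\in(0,1),\qquad\dot\theta\le3\theta .
\]
By \eqref{Seq},
\[
\dot\sigma=\Big[Z-n-2k+(2+k)\theta-\frac{(N-2\theta)\dot\theta}{\theta\eta}\Big]\sigma-p(\theta-2)-\frac4\eta .
\]
So $\dot\sigma\le-3$ when $5\le\theta\le15$ and $Z\le n/2$. To go from $5$ to $15$, $\theta$ needs a $\tau$-interval of length at least $(\log3)/3$. If this happened within $\{Z\le n/2\}$, then $\sigma$ would drop by more than $1$. Hence $\theta<15$ at $Z=n/2$.

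Fix $K\ge1$. At $Z=Kn$ we then have $\theta\le15(2K)^{3/2}$, which is at most $N/2$ for large $N$. So \eqref{sys} gives $X>Z\eta\ge ZN/2$, that is $(W')^q>1/2$. Since $y^q=K$ there, concavity yields
\[
M_*\ge yW'(y)>(K/2)^{N/2}.
\]
We conclude by taking $K>2C_2^2$.\hfill$\square$

\end{document}
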